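\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Gishboliner--Tomon theorem\\ on induced removal in ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be the ordered graph on $x<y<z$ whose edges are $xy$ and $xz$. Gishboliner and Tomon proved that, up to complementation and reversal, $D$ is the only ordered graph on at least three vertices whose induced removal lemma has polynomial bounds. We give a short, self-contained proof of both directions. For the positive direction, we repair the graph in one step, using the connected components of a random sample. This shows that an $n$-vertex ordered graph which is $\varepsilon$-far from being induced $D$-free has more than $(\varepsilon/9)^5n^3$ induced copies of $D$. For the negative direction, we use one construction for all the remaining graphs.
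\end{abstract}

\section{Introduction}

A removal lemma says that a graph with few copies of a fixed graph $F$ is close to a graph with none. The first such result is due to Ruzsa and Szemer\'edi \cite{RS}. The version for induced copies was proved by Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}: if at least $\varepsilon n^2$ edges must be added or deleted to make an $n$-vertex graph induced $F$-free, then it has at least $\delta_F(\varepsilon)n^{v(F)}$ induced copies of $F$, where $\delta_F(\varepsilon)>0$. Alon, Ben-Eliezer and Fischer \cite{ABF} extended this to \emph{ordered graphs}, in which the vertex set is linearly ordered and copies must respect the order.

The general proofs give extremely small values of $\delta_F(\varepsilon)$, and much work has gone into deciding when the lemma has \emph{polynomial bounds}, meaning that one can take $\delta_F(\varepsilon)=c\varepsilon^{C}$ with $c,C>0$ depending only on $F$. For unordered graphs, Alon \cite{Alon} settled the non-induced problem. The induced problem was reduced to the four-cycle by Alon and Shapira \cite{AS} and Alon and Fox \cite{AF}, and polynomial bounds for the four-cycle appear in recent preprints of Yoshida \cite{Yoshida} and of Lu, Fan and Zhou \cite{LFZ}. The survey \cite{GSsurvey} gives further background.

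\subsection{The characterization for ordered graphs}

Let $D$ be the ordered graph on $x<y<z$ with edge set $\{xy,xz\}$. Write $\overline F$ for the complement of $F$, and $F^{\leftarrow}$ for $F$ with its order reversed. Our aim is a simple proof of the following result.

\begin{theorem}[Gishboliner and Tomon \cite{GT}]\label{thm:main}
Let $F$ be an ordered graph on at least two vertices. The induced removal lemma for $F$ has polynomial bounds if and only if $v(F)=2$ or $F\in\{D,D^{\leftarrow},\overline D,\overline{D^{\leftarrow}}\}$.
\end{theorem}

The only earlier proof we know of is the original one, most of which concerns $D$. It splits the graph into near-cliques and a sparse set, repairs each pair of cliques, and refines the partition into intervals using a removal lemma for subsequences. It then repairs pairs of intervals, triples of intervals, and the edges at the sparse set. This takes eleven lemmas and six rounds of modification, and the parameters chosen there give $\delta_D(\varepsilon)=\Omega(\varepsilon^{6798})$.

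We use no partition into cliques and no intermediate graphs. Each set $U$ of vertices defines, by an explicit rule, a graph which is always induced $D$-free. For random $U$, linearity of expectation shows that this graph is close to the given one. The resulting bound is $\delta_D(\varepsilon)=(\varepsilon/9)^5$; we do not claim that the exponent is optimal.

The rule draws on earlier ideas. An ordered graph is induced $D$-free exactly when its order is a perfect elimination order. Rose, Tarjan and Lueker \cite{RTL} showed that the smallest supergraph with this property joins $x<z$ whenever some path from $x$ to $z$ has all its internal vertices before $x$. We use only paths through the sample. Reading a global structure off a sample is a standard method going back to Goldreich, Goldwasser and Ron \cite{GGR}, and de Joannis de Verclos \cite{J} applied it to unordered chordal graphs. Setting aside an independent set and trimming its neighbourhoods to cliques is a step in both \cite{GSC4} and \cite{GT}.

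For the negative direction we follow \cite{Alon,AS,GT} in planting copies of $F$ on a graph built from Behrend's construction \cite{Behrend}. The planting rule, the case in which $F$ contains a triangle, and the reduction to at most five vertices are as in \cite{GT}. That paper goes on to treat separately the monotone paths, the five-cycles, three ordered four-cycles and three further ordered paths. We replace these cases by one fixed-point argument, for which only triangles need to be counted. No result from the papers cited above is used without proof.

\subsection{Preliminaries}

For a vertex $v$ of an ordered graph $G$, the \emph{forward} and \emph{backward neighbourhoods} $N^+(v)$ and $N^-(v)$ consist of the neighbours of $v$ that come after and before $v$, respectively. Thus $G$ is induced $D$-free if and only if every forward neighbourhood is a clique. For a set $S$ of vertices, put $S_{<v}=\{s\in S:s<v\}$. We write $A<B$ if every element of $A$ precedes every element of $B$, and $[k]=\{1,\dots,k\}$.

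An $n$-vertex graph is \emph{$\varepsilon$-far} from a property if every graph on the same (ordered) vertex set with that property differs from it in at least $\varepsilon n^2$ pairs. Complementing both $F$ and $G$, or reversing both orders, changes neither the number of induced copies of $F$ in $G$ nor the distance of $G$ from being induced $F$-free. If $v(F)=2$, then changing every pair that induces $F$ removes all induced copies, so $\delta_F(\varepsilon)=\varepsilon$ works. Theorem~\ref{thm:main} therefore follows from Theorems~\ref{thm:D} and~\ref{thm:lower} below.

\section{A polynomial bound for $D$}

This section is devoted to the ``if'' part of Theorem~\ref{thm:main}, in the following explicit form.

\begin{theorem}\label{thm:D}
Let $0<\varepsilon<1$, and let $G$ be an $n$-vertex ordered graph with at most $(\varepsilon/9)^5n^3$ induced copies of $D$. Then $G$ can be made induced $D$-free by adding or deleting fewer than $\varepsilon n^2$ edges.
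\end{theorem}

Put $V=V(G)$ and $\gamma=\varepsilon/9$. In this section a \emph{copy} is an induced copy of $D$ in $G$, and adjacency refers to $G$ unless another graph is named.

We first describe the repaired graph $H$ defined by an arbitrary set $U\subseteq V$. Call a vertex \emph{spoiled} if it is the last vertex of a copy whose other two vertices lie in $U$. Let
\[
X=\{v\in V: v\text{ is not spoiled and }|N^-(v)|\ge\gamma n\},\qquad S=X\cap U.
\]
For $v\in X$, let $c(v)$ be the number of connected components of $G[S_{<v}]$ that contain a neighbour of $v$, and let
\[
R=\{v\in X:c(v)=1\}.
\]
We assign to each $x\in V$ a set $C(x)\subseteq S$ which is connected or empty.
\begin{itemize}
\item If $x\in R$, then $C(x)$ is the unique component of $G[S_{<x}]$ containing a neighbour of $x$.
\item If $x\notin R$, then $C(x)$ consists of the first vertex of $N^+(x)\cap S$, and is empty if there is no such vertex.
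\end{itemize}
Let $K(x)$ be the set of vertices of $R$ that come after all of $C(x)$ and have a neighbour in $C(x)$. Define $H$ on $V$ by its forward neighbourhoods:
\[
N_H^+(x)=
\begin{cases}
\{z\in K(x):z>x\}&\text{if }x\in R,\\
K(x)\cap N^+(x)&\text{if }x\notin R.
\end{cases}
\]
The next three lemmas hold for every choice of $U$.

\begin{lemma}\label{lem:free}
The graph $H$ is induced $D$-free.
\end{lemma}
\begin{proof}
It suffices to show that each $K(x)$ is a clique in $H$. Let $y<z$ belong to $K(x)$. Then $C(x)$ is a connected subset of $S_{<y}$ containing a neighbour of $y$. Since $y\in R$, this gives $C(x)\subseteq C(y)$. Hence $z$ has a neighbour in $C(y)$. Also $z\in R$ and $z>y$, so $z\in N_H^+(y)$.
\end{proof}

Next we list the ways in which $H$ can differ from $G$.

\begin{lemma}\label{lem:errors}
Let $x<z$, and suppose that $xz$ is an edge of exactly one of $G$ and $H$. Then at least one of the following holds.
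\begin{enumerate}
\item[(a)] $xz\in E(G)$ and $z\notin R$.
\item[(b)] $xz\in E(G)$, $x\in X$, and $x,z$ have no common neighbour in $S_{<x}$.
\item[(c)] $xz\in E(G)$, $z\in X$, and $x$ has no forward neighbour in $S_{<z}$.
\item[(d)] There is $s\in U\setminus\{x,z\}$ such that $\{s,x,z\}$ is a copy.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $xz\in E(G)\setminus E(H)$, so that $z\notin K(x)$. We may assume that $z\in R$, since otherwise (a) holds. If $x\in R$, then $z$ has no neighbour in $C(x)$. This set contains all neighbours of $x$ in $S_{<x}$, so (b) holds. If $x\notin R$ and (c) fails, then $C(x)=\{s\}$ with $x<s<z$. Here $xs$ is an edge and $sz$ is not, so (d) holds.

Suppose now that $xz\in E(H)\setminus E(G)$. Then $x,z\in R$, and both have a neighbour in the connected set $C(x)\subseteq S_{<x}$. Take a shortest path from $x$ to $z$ in $G[C(x)\cup\{x,z\}]$. It is induced and has an internal vertex, so its smallest vertex $s$ lies in $C(x)\subseteq U$. If $a<b$ are the neighbours of $s$ on the path, then $s<a<b$ is a copy. The whole path lies in $X$, so $b$ is not spoiled, and hence $a\notin U$. Thus $a$ is an endpoint of the path. As $b>a$, we get $(a,b)=(x,z)$, and (d) holds.
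\end{proof}

The pairs of types (a) and (b) will be controlled by the independence number $\alpha$ of $G[S]$. The degree condition in the definition of $X$ is there to keep $\alpha$ small. Let $Z$ be the number of copies whose last two vertices lie in $U$.

\begin{lemma}\label{lem:alpha}
We have $|S\setminus R|\le2\alpha$ and $\alpha\le(n+Z)/(\gamma n)$.
\end{lemma}
\begin{proof}
Build $G[S]$ by inserting its vertices in increasing order. Inserting $v$ changes the number of components by $1-c(v)$. This number starts at zero and is never negative, so $S$ has at most as many vertices with $c(v)\ge2$ as with $c(v)=0$. The latter form an independent set, which proves the first bound.

For the second, let $I\subseteq S$ be an independent set of size $\alpha$, and put $d_v=|N^+(v)\cap I|$. A vertex $v$ forms a copy with any two of its forward neighbours in $I$. Therefore
\[
\alpha\gamma n\le\sum_{u\in I}|N^-(u)|=\sum_{v\in V}d_v\le\sum_{v\in V}\left(1+\binom{d_v}{2}\right)\le n+Z.\qedhere
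\]
\end{proof}

It remains to choose $U$ at random.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $T\le\gamma^5n^3$ be the number of copies, and put $p=1/(\gamma^2n)$. Then $p^2T\le\gamma n$.

If $p>1$, then $T\le\gamma n$. In this case, for each $z$ which is the last vertex of a copy, delete all edges from $z$ to $N^-(z)$. At most $\gamma n^2$ edges are deleted. If $x<y<z$ induced $D$ afterwards, then $z$ would have lost no backward edge, since $xz$ survived. So $x,y,z$ would be a copy in $G$, and $xz$ would have been deleted, a contradiction.

Assume then that $p\le1$, and put each vertex in $U$ independently with probability $p$. We have $\E Z=p^2T\le n$, so $\E\alpha\le2/\gamma$ by Lemma~\ref{lem:alpha}.

Suppose that $B\subseteq X$ is a random set such that, for every $v$, the event $v\in B$ is determined by $U_{<v}$. This event is then independent of the event $v\in U$. Since $B\cap U=B\cap S$, summing over $v$ gives $\E|B\cap S|=p\,\E|B|$, that is,
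\begin{equation}\label{eq:sample}
\E|B|=\gamma^2n\cdot\E|B\cap S|.
\end{equation}
Note that $U_{<v}$ determines the set $S_{<v}$ and whether $v$ belongs to $X$ and to $R$. So \eqref{eq:sample} applies to each of the sets $B$ below. We now bound the expected number of pairs of each type in Lemma~\ref{lem:errors}.

\begin{enumerate}
\item[(a)] The vertices $z$ with $|N^-(z)|<\gamma n$ account for at most $\gamma n^2$ pairs. Every other $z\notin R$ accounts for at most $n$ pairs, and is either spoiled or in $B=X\setminus R$. The expected number of spoiled vertices is at most $p^2T\le\gamma n$. By Lemma~\ref{lem:alpha} and \eqref{eq:sample}, $\E|B|\le\gamma^2n\cdot2\E\alpha\le4\gamma n$. The total is at most $6\gamma n^2$.

\item[(b)] Fix $z$, and let $B$ be the set of $x<z$ for which (b) holds. The set $B\cap S$ is independent: if two of its vertices $x'<x$ were adjacent, then $x'\in S_{<x}$ would be a common neighbour of $x$ and $z$. Hence $\E|B|\le\gamma^2n\cdot\E\alpha\le2\gamma n$. The total over all $z$ is at most $2\gamma n^2$.

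\item[(c)] Fix $x$, and let $B$ be the set of $z>x$ for which (c) holds. Only the first vertex of $N^+(x)\cap S$ can lie in $B\cap S$, so $\E|B|\le\gamma^2n$. The total over all $x$ is at most $\gamma^2n^2$.

\item[(d)] Each copy offers three choices for $s$, so the total is at most $3pT\le3\gamma^3n^2$.
\end{enumerate}
Thus, for some $U$, the graphs $G$ and $H$ differ in at most $(8\gamma+\gamma^2+3\gamma^3)n^2<9\gamma n^2=\varepsilon n^2$ pairs. By Lemma~\ref{lem:free}, $H$ is induced $D$-free.
\end{proof}

\section{Lower bounds}

We turn to the ``only if'' part of Theorem~\ref{thm:main}. Implicit constants in this section may depend on $k$, which will be the number of vertices of $F$. The first lemma is the standard construction from \cite{Behrend,RS,Alon}, and we include its proof for completeness.

\begin{lemma}\label{lem:RS}
Let $k\ge3$, let $\varepsilon>0$ be small enough, and let $n\ge n_0(k,\varepsilon)$. There is a $k$-partite graph $J$ on $n$ vertices which is $\varepsilon$-far from being $K_k$-free and has at most $\varepsilon^{\Omega(\log1/\varepsilon)}n^3$ triangles.
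\end{lemma}
\begin{proof}
Let $d$ be the largest integer with $k^{-6d}\ge4\varepsilon$, so $d=\Theta(\log1/\varepsilon)$, and put $q=2^d$. Vectors in $[q]^d$ have at most $dq^2\le8^d$ different Euclidean lengths. So there is a set $A\subseteq[q]^d$ of at least $q^d/8^d$ vectors of equal length. Let $J_0$ be the graph on $[k]\times[kq]^d$ formed by the cliques
\[
Q_{x,a}=\{(i,\,x+(i-1)a):i\in[k]\},\qquad x\in[q]^d,\ a\in A.
\]
It is $k$-partite and has $m=k^{d+1}q^d\ge2^{d^2}$ vertices. Any two vertices of $Q_{x,a}$ determine $x$ and $a$, so these cliques are edge-disjoint. Their number is at least $q^{2d}/8^d\ge k^{-6d}m^2\ge4\varepsilon m^2$.

An edge between $(i,u)$ and $(j,v)$ has \emph{slope} $(v-u)/(j-i)\in A$. In a triangle with first coordinates $i<j<\ell$, the slope from $i$ to $\ell$ is a convex combination, with positive coefficients, of the other two slopes. As $A$ lies on a sphere, the three slopes are equal. The triangle is therefore determined by its first two vertices and $\ell$, so $J_0$ has at most $km^2$ triangles.

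For $n\ge m$, put $t=\lfloor n/m\rfloor\ge n/(2m)$. Obtain an $n$-vertex graph $J$ by blowing up each vertex of $J_0$ into an independent set of size $t$ or $t+1$. It has at most $km^2(2n/m)^3\le8k2^{-d^2}n^3$ triangles, which is the required bound. Now fix $t$ vertices in each of these independent sets. On the fixed vertices, each $Q_{x,a}$ gives $t^k$ copies of $K_k$, and an edge lies in at most $t^{k-2}$ of them. To destroy all copies of $K_k$ we must thus delete at least $t^2$ edges from the blow-up of each $Q_{x,a}$, and at least $4\varepsilon m^2t^2\ge\varepsilon n^2$ edges in all.
\end{proof}

Call an ordered graph \emph{layered} if its vertex set splits into $r\ge3$ nonempty independent intervals $I_1<\dots<I_r$ such that, for each $a<r$, the last vertex of $I_a$ is adjacent to the first vertex of $I_{a+1}$.

\begin{lemma}\label{lem:layered}
Let $F$ be an ordered graph on $[k]$, where $k\ge3$ and $F\notin\{D,D^{\leftarrow},\overline D,\overline{D^{\leftarrow}}\}$. Then one of $F,\overline F$ contains a triangle or is layered.
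\end{lemma}
\begin{proof}
Suppose that $F$ and $\overline F$ are triangle-free. Then no vertex has three neighbours or three non-neighbours. So $k\le5$, and if $k=5$ then $F$ is a five-cycle.

Define a binary word $w$ of length $k-1$ by setting $w_i=1$ exactly when $\{i,i+1\}\in E(F)$. If $w$ has at least two ones and no two consecutive zeros, then cutting $[k]$ between $i$ and $i+1$ whenever $w_i=1$ shows that $F$ is layered. We can bring $w$ to this form by complementing $F$ if necessary, which exchanges zeros and ones.

Indeed, for $k=3$ the words $01$ and $10$ give precisely the four excluded graphs, so we may assume that $w=11$. For $k=4$ we may assume that $w$ has at most one zero. For $k=5$ the words $1100$ and $0011$ cannot occur, because the two vertices outside a three-vertex path in a five-cycle are adjacent. Hence $w$ does not contain both $00$ and $11$. We may assume that it avoids $00$, and then it has at least two ones.
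\end{proof}

The two lemmas give the lower bound, in the same quantitative form as in \cite{GT}.

\begin{theorem}\label{thm:lower}
Let $F$ be an ordered graph on $k\ge3$ vertices with $F\notin\{D,D^{\leftarrow},\overline D,\overline{D^{\leftarrow}}\}$. If $\varepsilon>0$ is small enough and $n\ge n_0(k,\varepsilon)$, then some $n$-vertex ordered graph $G$ is $\varepsilon$-far from being induced $F$-free and has at most $\varepsilon^{\Omega(\log1/\varepsilon)}n^k$ induced copies of $F$.
\end{theorem}
\begin{proof}
Let $V(F)=[k]$. By Lemma~\ref{lem:layered} and complementation, we may assume that $F$ contains a triangle or is layered. If $F$ contains a triangle, call a pair $ij$ \emph{active} when it is an edge of $F$. Otherwise fix intervals $I_1<\dots<I_r$ showing that $F$ is layered, and call $ij$ active when $i$ and $j$ lie in different intervals. In both cases every edge of $F$ is active.

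Take $J$ from Lemma~\ref{lem:RS}, and order its vertices so that its parts satisfy $V_1<\dots<V_k$. Define $G$ on the same vertices as follows. Each $V_i$ is independent, and there are no edges between $V_i$ and $V_j$ unless $ij$ is active. If $ij$ is active, $u\in V_i$ and $v\in V_j$, then
\begin{equation}\label{eq:plant}
\text{$uv$ has the same adjacency in $G$ as $ij$ has in $F$}\iff uv\in E(J).
\end{equation}
Every $k$-clique of $J$ induces $F$ in $G$. If fewer than $\varepsilon n^2$ pairs are changed, then one of these cliques is untouched. So $G$ is $\varepsilon$-far from being induced $F$-free.

We claim that every induced copy $v_1<\dots<v_k$ of $F$ in $G$ contains a triangle of $J$. This proves the theorem, since a triangle lies in at most $n^{k-3}$ sets of size $k$. If $F$ contains a triangle, then $G$ is a subgraph of $J$ and the claim is immediate.

In the layered case, define a nondecreasing map $\varphi:[k]\to[k]$ by $v_i\in V_{\varphi(i)}$. The sets $W_a=\bigcup_{i\in I_a}V_i$ are independent in $G$, and $W_1<\dots<W_r$. Whenever $i$ is the last vertex of one of $I_1,\dots,I_{r-1}$, the vertices $v_i$ and $v_{i+1}$ are adjacent, so the sequence $v_1,\dots,v_k$ moves to a later set $W_a$ at that point. There are $r-1$ such points and only $r$ sets. Hence $\varphi(I_a)\subseteq I_a$ for every $a$.

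A nondecreasing map from a finite interval to itself has a fixed point, as one sees by iterating it from the first element. So there are $i_1\in I_1$, $i_2\in I_2$ and $i_3\in I_3$ with $v_{i_a}\in V_{i_a}$. The three pairs among $i_1,i_2,i_3$ are active, and $v_{i_a}v_{i_b}$ has the same adjacency in $G$ as $i_ai_b$ has in $F$. By \eqref{eq:plant}, the vertices $v_{i_1},v_{i_2},v_{i_3}$ form a triangle of $J$.
\end{proof}

\end{document}
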